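\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Resonant binding of solitons in the one-dimensional soft-core
bosonic Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the solitons created by adding bosons to a
half-filled Charge Density Wave (CDW) survive multiple occupancy. For
large near neighbor repulsion $V$ and any fixed occupation cutoff, we
prove energy bounds, uniform in the system size, which identify the
solitons with bosons having a three-body hard core. Their pair coupling
changes sign at the contact repulsion
$U_c=V-17t^2/(2V)+O(t^{5/2}V^{-3/2})$. Above $U_c$ no number of
solitons can bind. Near $U_c$ the square root law for their density
acquires a logarithm. Just below $U_c$ they form a self-bound liquid,
which preempts the dilute gas of pairs. In a trap this liquid ends in a
density step, whose asymptotic height we obtain.
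\end{abstract}

\maketitle

Domain walls with fractional quantum numbers occur in many commensurate
chains, from polyacetylene~\cite{ssh} to generalized Wigner
lattices~\cite{hubbard}. Their standard description assumes that they
repel. Dilute walls then behave as free fermions, and their density
grows as the square root of the chemical potential~\cite{pt}. Density
waves can now be made with dipolar atoms in optical lattices~\cite{su}.
Since these bosons can share a site, the repulsion between walls is no
longer guaranteed.

H\'ebert, Batrouni and Scalettar~\cite{hbs} found by Quantum Monte Carlo
(QMC) that the solitons of the doped CDW persist for soft-core bosons,
with or without a trap. Later QMC~\cite{bhs} and density matrix
renormalization group (DMRG)~\cite{mishra} studies showed that, above
half filling, they give way to a supersolid at larger near neighbor
repulsion. The transition out of the CDW was reported to be
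continuous~\cite{bhs}, although phase separation was later seen at
higher filling~\cite{ps}. Analytical work has treated the classical
onset of double occupancy~\cite{burnell,wikberg}. It has also given the
CDW boundary to third order in the hopping, in the regime where solitons
are taken to repel~\cite{burnell}.

In this paper we derive the quantum binding threshold for an arbitrary
number of solitons, and the equation of state on both sides of it. To
our knowledge neither has been obtained before. The Hamiltonian is that
of Ref.~\cite{hbs},
\begin{eqnarray}
H&=&-t\sum_i(a_i^\dagger a_{i+1}+{\rm h.c.})+V_T\sum_i x_i^2n_i
\nonumber\\
&&+U\sum_i n_i(n_i-1)+V\sum_i n_in_{i+1}.
\end{eqnarray}
References~\cite{bhs,mishra} write $U/2$ for our $U$. As in DMRG, we
impose $n_i\le n_{\max}$, with any fixed $n_{\max}\ge2$. We set $t=1$ and
take $V$ large with $|U-V|$ bounded. Constants $C$ may depend on this
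bound and on $n_{\max}$, but not on $V$ or the system size.

We begin with $N$ bosons on a ring of $L=2N-M$ sites, with $V_T=0$.
Order their positions, $X_y\le X_{y+1}$ and $X_{y+N}=X_y+L$, and define
\begin{equation}
m_y=2-(X_{y+1}-X_y),\qquad \sum_{y=1}^N m_y=M.
\end{equation}
The CDW is the vacuum $m\equiv0$, a soliton is $m_y=1$, and a doubly
occupied site is $m_y=2$. The ground state of $H$ is positive and
translation invariant by the Perron-Frobenius theorem. It is therefore
a positive eigenvector, and hence the ground state, of $H$ written in
the variables $m_y$. We use these variables from now on. A related
removal of excluded length solves the hard-core chain at
$V=\infty$~\cite{gs}.

Two bosons at distance $d$ have energy $V(2-d)_++2(U-V)\delta_{d0}$,
where $x_+=\max(x,0)$. The interaction is thus exactly
$VM+VW+(U-V)\sum_in_i(n_i-1)$, with
\begin{equation}
W=\sum_y(-m_y)_++\sum_y\sum_{j\ge2}(2-X_{y+j}+X_y)_+ .
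\end{equation}
We call a nonzero term of
\begin{equation}
Z=\sum_y\left[(-m_y)_++(m_y+m_{y+1}-2)_+\right]\le W
\end{equation}
a defect. All terms of $W$ vanish in a region without defects.

In such a region, a hop of boson $y+1$ to the right lowers $m_y$ and
raises $m_{y+1}$. In terms of the initial values, the site it leaves
held $m_y$ bosons, and the site it enters will hold $m_{y+1}+1$. The
amplitude is $-\sqrt{m_y(m_{y+1}+1)}$, which is that of canonical bosons
$b_y$ with occupations $m_y$. Let $\Pi_y$ project on states with no
defect in $[y-1,y+2]$, and put
\begin{eqnarray}
K_y&=&\Pi_y(b_{y+1}-b_y)^\dagger(b_{y+1}-b_y)\Pi_y,\nonumber\\
K&=&\sum_yK_y,\qquad D=2\sum_y\delta_{m_y,2}.
\end{eqnarray}
Projected on defect-free states, $H-(V-2)M$ equals
\begin{equation}
h=K+cD,\qquad m_y+m_{y+1}\le2,
\label{dual}
\end{equation}
with $c=U-V$. At $V=\infty$ the solitons therefore form a bosonic
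Hubbard chain of their own, in which three particles cannot lie on two
adjacent sites.

For $M=2$ the constraint is inactive. The ground state at separation $d$
is $\cos q(d-N/2)$, with $2\sin q\tan(qN/2)=c$. For $c<0$ it is bound,
and its energy tends to $4-2\sqrt{4+c^2}$ as $N\to\infty$. The envelope
of the CDW is measured by
\begin{equation}
\Gamma(j)=\langle(-1)^{X_{y+j}-X_y}\rangle
=\langle(-1)^{m_y+\dots+m_{y+j-1}}\rangle .
\end{equation}
At $j=sN$ and large $N$, integration of the squared wave function gives
$\Gamma=(1-2s)^2-(4/\pi^2)\sin^2\pi s$ for $c>0$. It gives $(1-2s)^2$
for $c=0$, and $1$ for $c<0$. Only the first changes sign and so shows
beats of the kind seen in Ref.~\cite{hbs}.

At finite $V$ the defects are extensive, and ordinary perturbation
theory does not control the small energies of a dilute gas. Our main
result provides this control.

\medskip\noindent
{\it Theorem 1.} Let $E(M)$ be the ground state energy at fixed $N$,
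$\varepsilon=E(1)-E(0)$, and ${\cal E}(M)=E(M)-E(0)-M\varepsilon$. Put
\begin{eqnarray}
c&=&U-V+\frac{17}{2V},\qquad \eta=CV^{-1/2},\nonumber\\
h_\pm&=&(1\pm\eta)K+(c\pm\eta/V)D,
\end{eqnarray}
and let $e_\pm(M)$ be the lowest energy of $h_\pm$ on defect-free states
with $M$ solitons. For a suitable $C$, and all $V$ and $N$ above fixed
constants, ${\cal E}(M)\le e_+(M)$ for $0\le M\le N$. Moreover, for
$|\mu|\le1$,
\begin{equation}
\min_M[{\cal E}(M)-\mu M]\ge\min_M[e_-(M)-\mu M].
\label{lower}
\end{equation}

If $c\ge\eta/V$, then $h_-\ge0$, and Eq.~(\ref{lower}) at $\mu=0$ gives
${\cal E}(M)\ge0$ for every $M$. No cluster of any size is bound. If
$c<-\eta/V$, then ${\cal E}(2)$ stays below a negative constant as
$N\to\infty$. Restoring $t$, the threshold is
\begin{equation}
U_c=V-\frac{17t^2}{2V}+O(t^{5/2}V^{-3/2}).
\label{uc}
\end{equation}
At $U=5t$ the first two terms give $V_c=6.34t$, compared with the
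classical value $5t$. DMRG finds $V_c\approx6.4t$~\cite{mishra}, and QMC
places the change between $6t$ and $7t$~\cite{bhs}. This comparison is
an extrapolation, since we have not computed the constants in the
theorem.

\medskip\noindent
{\it Proof.} We first dress the vacuum and the single soliton exactly,
using quasi-adiabatic continuation~\cite{qac} and a continuity argument
from the theory of gap stability~\cite{stab}. We then compare the
remaining terms with $K$ and $D$.

(a) Let each $m_y$ range over all integers $\le2$, so that the Hilbert
space is a tensor product. Keep only interactions between bosons whose
labels differ by less than $2n_{\max}$. Allow a hop only if both sites
involved obey the cutoff before and after it. The physical states form
an invariant subspace on which nothing has changed. Now
\begin{equation}
H=VM+V{\cal H}_{1/V},\qquad {\cal H}_\lambda=W+\lambda T,
\end{equation}
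where $T=\sum_yT_y$ contains the hopping and the $U-V$ term. Apart from
on-site terms in $W$, all terms are bounded and of finite range. Each
sector of fixed $M$ is finite dimensional.

Choose an even real Schwartz function $w$ with $\int w=1$ and Fourier
transform supported in $[-\frac12,\frac12]$. Let
$v(\tau)={\rm sgn}(\tau)\int_{|\tau|}^\infty w$, and let $T_y(\tau)$ be
the Heisenberg evolution under ${\cal H}_\lambda$. Define
\begin{eqnarray}
G&=&\int v(\tau)T(\tau)\,d\tau,\qquad
\partial_\lambda{\cal U}=iG\,{\cal U},\nonumber\\
F_y&=&{\cal U}^\dagger\Big[\int w(\tau)T_y(\tau)\,d\tau\Big]{\cal U},
\end{eqnarray}
with ${\cal U}=1$ at $\lambda=0$. Both ${\cal U}$ and $F_y$ are real,
conserve $M$, and preserve the physical subspace. Since $v'=\delta-w$,
integration by parts gives
\begin{equation}
\partial_\lambda({\cal U}^\dagger{\cal H}_\lambda{\cal U})
=\sum_yF_y(\lambda).
\label{flow}
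\end{equation}

Call a bounded family of operators quasi-local if, for every $n$, its
member at $y$ is within $C_nr^{-n}$ of an operator on $[y-r,y+r]$,
uniformly in $N$ and $\lambda\in[0,1]$. We use the following
consequences of Lieb-Robinson bounds, which allow unbounded on-site
terms~\cite{nsy}. Quasi-locality is preserved by the evolution above,
with constants polynomial in $\tau$. It is also preserved by commutation
with the sum of a quasi-local family, and by the flow which such a sum
generates. Hence $F_y$ is quasi-local. Each $\lambda$ derivative inserts
one such commutator, so $\|F_y'\|,\|F_y''\|\le C$.

(b) For $M=0$ and $1$, the kernel of $W$ is spanned by the vacuum and by
the $N$ one-soliton states, respectively. Suppose that the corresponding
levels of ${\cal H}$ are separated from the rest of their sector by more
than $\frac12$ throughout $[0,\lambda]$. The filter $w$ removes all
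matrix elements across this gap. Each $F_y$ therefore commutes with the
corresponding spectral projectors of ${\cal U}^\dagger{\cal H}{\cal U}$,
and by Eq.~(\ref{flow}) these projectors are constant. Thus $F_y$
preserves the bare vacuum and one-soliton spaces.

Take the partial expectation of $F_y$ in the vacuum outside $[y-r,y+r]$.
Differences between successive $r$ expand $F_y$ into terms of norm at
most $C_nr^{-n}$, the last of which covers the ring. Each term is a real
symmetric operator on an interval $I$ and preserves the vacuum and
one-soliton spaces of $I$. Call such an operator admissible.

After its vacuum value is subtracted, an admissible operator is bounded
by twice its norm times $\sum_{z\in I}|m_z|$. Since
$\sum_z|m_z|\le M+2W$, the operator ${\cal U}^\dagger{\cal H}{\cal U}$
lies between $W+{\rm const}\pm C\lambda(M+2W)$. By the min-max principle
the gap is at least $1-4C\lambda$. For large $V$, continuity then
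extends the supposition up to $\lambda=1/V$.

Integrating Eq.~(\ref{flow}) gives
\begin{equation}
{\cal U}^\dagger H{\cal U}=V(M+W)
+\sum_y\Big[F_y(0)+\frac{F_y'(0)}{2V}+R_y\Big],
\label{expand}
\end{equation}
with $\|R_y\|\le CV^{-2}$. Both $F_y(0)$ and $F_y'(0)$ are admissible.
They have finite range because the terms of $W$ commute. The admissible
pieces of $R_y$ have norm at most
$C\min(V^{-2},r^{-48})\le CV^{-3/2}r^{-12}$.

Since $W$ is an integer, $F_y(0)$ is the part of $T_y$ that conserves
$W$. Away from defects this is the operator which led to
Eq.~(\ref{dual}). Hence $\sum_yF_y(0)$ lies between
$K-2M+(U-V)D\pm CZ$.

(c) Consider an interval $I$ of $\ell$ sites. Let $K_I$ and $D_I$ be the
sums over its bonds and sites. Let $Z_I$ count the defects in $I$
enlarged by one site at each end. Let $u_q$ be the state with $q$
solitons in the constant orbital of $I$, and let $Q$ project on the span
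of $u_0,u_1,u_2$. We claim that
\begin{equation}
1-Q\le C\ell^5(K_I+Z_I).
\label{poinc}
\end{equation}
States with a defect in $I$ are covered by $Z_I$. On the others,
$\sum\|(b_{y+1}-b_y)\psi\|^2$, summed over the bonds of $I$, is the
squared lattice gradient of the $q$-soliton wave function on $I^q$. It
is at most $2\langle K_I\rangle+C\ell\langle Z_I\rangle$. For $q\le2$,
Eq.~(\ref{poinc}) follows from the Neumann gap, which is at least
$4/\ell^2$. For $q\ge3$, fix all but three coordinates. Every point of
$I^3$ is within $3\ell$ steps of a zero of $\psi$, so
$\|\psi\|^2\le3\ell^4\|\nabla\psi\|^2$. This proves the claim.

Since $\langle u_2|D_I|u_2\rangle=2/\ell$, the triangle inequality for
$\|D_I^{1/2}\psi\|$ in the two-soliton sector also gives
\begin{equation}
|u_2\rangle\langle u_2|\le\ell\,[D_I+2(1-Q)].
\label{utwo}
\end{equation}

Now let $B$ be admissible on $I$, and write
\begin{equation}
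B=\alpha+\sum_{z\in I}\beta_z(m_z)_++\gamma D_I+Y.
\label{split}
\end{equation}
Here $\alpha$ is the vacuum value, the $\beta_z$ are the row sums of
$B-\alpha$ in the one-soliton space, and $\gamma$ is fixed by
$\langle u_2|Y|u_2\rangle=0$. Then $Yu_0=Yu_1=0$, and $|\beta_z|$,
$|\gamma|$ and $\|Y\|$ are at most $C\ell^3\|B\|$. For $0<\theta\le1$,
the Cauchy-Schwarz inequality and Eqs.~(\ref{poinc}) and (\ref{utwo})
yield
\begin{eqnarray}
\pm Y&\le&\|Y\|\left[\theta|u_2\rangle\langle u_2|
+2\theta^{-1}(1-Q)\right]\nonumber\\
&\le&C\ell^9\|B\|\left[\theta D_I+\theta^{-1}(K_I+Z_I)\right].
\end{eqnarray}

Apply this to $F_y'(0)/2V$ and to the pieces of $R_y$, with
$\theta=V^{-1/2}$, and sum over $y$ and $r$. The $Y$ terms are bounded by
$CV^{-3/2}D+CV^{-1/2}(K+Z)$. By translation invariance the $\beta$ terms
give a bounded multiple of $\sum_z(m_z)_+$, which differs from $M$ by at
most $Z$. The $\gamma$ terms give $[\gamma_2/V+O(V^{-3/2})]D$, where
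$\gamma_2$ comes from $\frac12\sum_yF_y'(0)$.

(d) At $\lambda=0$, $G$ has no matrix elements between states of equal
$W$. On defect-free states, $\frac12\sum_yF_y'(0)$ is therefore the usual
second order operator $-TW^{-1}T$, with intermediate states $W>0$. We
evaluate it for $M\le2$ solitons in the constant orbital of the whole
ring. In these states $\langle Y\rangle=0$ and
$\langle D\rangle=M(M-1)/N$.

An intermediate state has one site with $m=-1$, say site $0$, and $M+1$
solitons on the other $N-1$ sites. It can be reached from either side,
with total squared amplitude
\begin{equation}
\frac{M!}{N^M}\,\frac{(m_{-1}+m_1)^2}{\prod_{y\ne0}m_y!}.
\end{equation}
The sum of the second factor over all placements is
$[2(N-1)^M+4M(N-1)^{M-1}]/M!$. All placements have $W=1$, with three
exceptions on each side when $M=2$. The placement $m_1=3$, of weight
$3/2$, does not exist. The placements $(m_1,m_2)=(2,1)$ and $(1,2)$, of
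weights $2$ and $1/2$, have $W=2$. We must therefore subtract
$2(3/2+1+1/4)=11/2$. The three expectation values are
\begin{equation}
-2N,\qquad -2N-2,\qquad -2N-4+17/N.
\end{equation}
Their second difference is $2\gamma_2/N$, so $\gamma_2=17/2$.

(e) We have found constants $E_0$ and $\varepsilon_0$ such that
\begin{equation}
{\cal U}^\dagger H{\cal U}-E_0-\varepsilon_0M\ge h_-+(V-C)Z,
\label{opineq}
\end{equation}
and such that the left side is at most $h_+$ in defect-free states.
Taking $M=0,1$, and using $D\le M+Z$, identifies $E_0=E(0)$ and
$\varepsilon_0=\varepsilon$. The upper bound of the theorem follows.

For the lower bound, note that $h_-$ conserves every term of $Z$. Fix
their values. At most $4Z$ bonds then have $\Pi_y=0$. Sites between two
such bonds are frozen, and they include all sites of every defect. Fix
their occupations too, and then replace these by zero. The new state is
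defect-free. On bonds which had $\Pi_y=1$ the kinetic energy is
unchanged, and the other terms of $h_--\mu M$ change by at most $CZ$.
For large $V$ the last term of Eq.~(\ref{opineq}) pays for this change.
This proves Eq.~(\ref{lower}). $\square$

\medskip
We turn next to the many-soliton state near $U_c$. Let $p(\mu)$ be minus
the ground state energy of $h-\mu M$ per site $y$, as $N\to\infty$. The
soliton density is $\nu=M/N=\partial p/\partial\mu$, and the filling of
the optical lattice is $\rho=1/(2-\nu)$.

For ordinary bosons in the continuum, the logarithmic three-body energy
appearing below was derived perturbatively in Ref.~\cite{past}. A liquid
stabilized by three-body repulsion was described in Ref.~\cite{liquid}.
We need such statements on the lattice and with either sign of $c$, so
we prove them. The logarithmic estimates adapt ideas used for dilute
gases in higher dimensions~\cite{ly}.

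\medskip\noindent
{\it Theorem 2.} (i) For fixed $c>0$ and $\mu\downarrow0$,
$p\sim2\mu^{3/2}/(3\pi)$.

(ii) Let $\kappa\downarrow0$, $\Lambda=\ln(1/\kappa)$,
$c=\tilde c\kappa/\Lambda$ and $\mu=\tilde\mu\kappa^2/\Lambda$, with
$\tilde c$ and $\tilde\mu$ fixed and of either sign. Then
$p\Lambda/\kappa^3\to\max_{x\ge0}\Phi(x)$, where
\begin{equation}
\Phi(x)=\tilde\mu x-\tilde cx^2-Ax^3,\qquad A=\pi/\sqrt3.
\end{equation}
If $\sup_{x>0}\Phi(x)/x<0$, then $p=0$ for small $\kappa$.

\medskip\noindent
{\it Proof.} (a) Write the occupation amplitudes as
$\psi(m)/\sqrt{\prod m_y!}$, with $\psi=0$ on forbidden configurations.
Then
\begin{equation}
\langle K\rangle=\sum_{m',z}
\frac{|\psi(m'+\delta_{z+1})-\psi(m'+\delta_z)|^2}{\prod_ym'_y!},
\label{form}
\end{equation}
where $m'$ has $M-1$ solitons and $\delta_z$ adds one at $z$.

Fix $k\ge3$. Sectors with $M\le2k$ have bounded energy and do not affect
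$p$. A window consists of $k$ consecutive solitons, with all the others
held fixed. They move between their two fixed neighbors, in an interval
$\{0,\dots,\ell\}$. The factorials give the two end sites weight
$\frac12$, so the measure is the trapezoid rule on $[0,\ell]^k$. Let
${\cal K}$ and ${\cal D}$ be the kinetic energy and contact number of the
normalized wave function in a window.

Each term of Eq.~(\ref{form}) belongs to $k$ windows, and each pair
sharing a site belongs to $k-1$. With sums over the $M$ windows,
\begin{equation}
\langle h-\mu M\rangle=\Big\langle\sum
\Big[\frac{\cal K}{k}+\frac{c\,{\cal D}}{k-1}-\mu\Big]\Big\rangle,
\label{windows}
\end{equation}
and $\sum\ell=(k+1)N$.

(b) Any function of one coordinate satisfies
$\big||f(y)|^2-\|f\|^2/\ell\big|\le2\|f\|\|\nabla f\|$. Evaluating it at
the position of a second soliton gives
\begin{equation}
|{\cal D}-k(k-1)/\ell|\le C_k{\cal K}^{1/2}.
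\label{contact}
\end{equation}
The hard core gives ${\cal K}\ge1/(C\ell^4)$, as in the proof of
Eq.~(\ref{poinc}). More precisely, as $\ell\to\infty$,
\begin{equation}
{\cal K}\ge[A-o(1)]\frac{k(k-1)(k-2)}{\ell^2\ln\ell}.
\label{three}
\end{equation}

To prove this, normalize $\psi$ to mean square one and interpolate it
multilinearly. By Jensen's inequality this does not increase the squared
gradient. We may assume $\ell^2{\cal K}\to0$, so that $|\psi|\to1$ in mean
square by the Poincar\'e inequality.

For a triple of coordinates, let $\zeta$ be their mean and $r$ their
distance from the diagonal of $\mathbb R^3$. Fix a small $\theta$ and
keep the region $r<\theta\ell$. Require also that $\zeta$, the other
$k-3$ coordinates and the two ends be pairwise more than $10\theta\ell$
apart, and that $\zeta$ be at least $\theta$ from every integer. The
regions of different triples are disjoint.

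At $r=\theta$ the three coordinates lie in one unit cell, so $\psi=0$.
Along each ray, for $R\le\theta\ell$,
\begin{equation}
\int_\theta^R|\partial_r\psi|^2\,r\,dr\ge|\psi(R)|^2/\ln\ell.
\end{equation}
Average over the annulus $\theta\ell/2<R<\theta\ell$, which fills a fixed
fraction of the volume. The remaining coordinates have measure
$\sqrt3\,\ell^{k-2}[1-O(\theta)]$. Each of the $\binom k3$ triples thus
contributes at least $2\sqrt3\pi[1-O(\theta)-o(1)]/(\ell^2\ln\ell)$ to
${\cal K}$. Letting $\theta\to0$ proves Eq.~(\ref{three}).

(c) In case (ii) put $x=k/(\kappa\ell)$ and fix $A'<A$. Choose $k$ large
and $\theta$ small. The error in Eq.~(\ref{contact}) costs at most
$\theta{\cal K}/k+C_{k,\theta}c^2$, and $c^2\ll\kappa^2/\Lambda$. Each
bracket in Eq.~(\ref{windows}) is therefore at least
\begin{equation}
\frac{\theta{\cal K}}{k}+\frac{\kappa^2}{\Lambda}
\left[A'x^2+\tilde cx-\tilde\mu-o(1)\right].
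\label{bracket}
\end{equation}
This holds uniformly in $\ell$. For large $\ell\le\kappa^{-1-\theta}$ it
follows from Eq.~(\ref{three}). For longer windows $x=o(1)$, and for
bounded $\ell$ the bound ${\cal K}\ge1/(C\ell^4)$ suffices.

Let $\Phi_1$ be $\Phi$ with $A'$ and $\tilde\mu+o(1)$ in place of $A$ and
$\tilde\mu$. Denote by a bar the mean over windows weighted by their
length. Summation gives
\begin{equation}
\langle h-\mu M\rangle\ge\theta\langle K\rangle
-\frac{k+1}{k}\,\frac{N\kappa^3}{\Lambda}\,\overline{\Phi_1(x)}.
\label{summed}
\end{equation}
This proves the upper bound on $p$ and the last assertion of (ii).

(d) For the opposite bound, fix $x>0$ and divide the ring into cells of
$\ell=\lceil\Lambda/\kappa\rceil$ sites. Put $n=\lfloor x\Lambda\rfloor$
solitons in each, in the state $J\prod_i\ell^{-1/2}\chi(y_i/\ell)$. Here
$\chi$ is smooth, normalized and compactly supported in $(0,1)$, with
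$\chi^2\le1+\theta$. The factor $J$ is the minimum over all triples of
\begin{equation}
f(r)=\min\{1,(\ln r)_+/\ln R\},\qquad R=\ell/\Lambda^2.
\end{equation}
Forbidden triples have $r^2\le2/3$, so the constraint is satisfied.

In the product state, $J\ne1$ has probability
$O(nR/\ell+n^3R^2/\ell^2)=o(1)$, even if two coordinates are conditioned
to coincide. The norm therefore tends to one, and
$\langle D\rangle=(n^2/\ell)[1+O(\theta)+o(1)]$ per cell.

The squared gradient of $J$ is at most the sum of those of the functions
$f$. The relative positions of a triple form a planar lattice of density
$\sqrt3$, on which $\sum|\nabla f|^2\sim2\sqrt3\pi/\ln R$. Since
$\ln R\sim\Lambda$, the gradient of $J$ costs at most
$[A+O(\theta)+o(1)]n^3/(\ell^2\Lambda)$. The gradient of $\chi$ costs
$O(n/\ell^2)$, which is smaller by a factor $\Lambda$. The cross term is
then negligible by Cauchy-Schwarz. The energy per site is at most
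$-(\kappa^3/\Lambda)[\Phi(x)-O(\theta)-o(1)]$, which proves (ii).

(e) In case (i), consider windows with $\ell\to\infty$ and
$\ell^2({\cal K}+c{\cal D})$ bounded. Rescaled to the unit cube, their
interpolants converge along a subsequence, weakly in $H^1$ and strongly
in $L^2$. Since $\ell{\cal D}\to0$, the limit vanishes when two
coordinates coincide. Its energy is at least that of $k$ free fermions
with Neumann ends, $\pi^2\sum_{j<k}j^2$~\cite{gir}. Windows of bounded
length contribute positively for small $\mu$.

Equation~(\ref{windows}), with $k\to\infty$ last, now gives
$p\le[1+o(1)]\max_{\nu\ge0}(\mu\nu-\pi^2\nu^3/3)$. States with $m_y\le1$
obey the constraint and map to free fermions, so they attain this bound.
$\square$

\medskip
Theorem 1 carries these results over to the original chain. Define $p_V$
like $p$, but from ${\cal E}(M)$, along a sequence of $N$ for which
$\varepsilon$ converges. Then $p_V$ lies between the corresponding
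functions for $h_+$ and $h_-$. At fixed large $V$ and $c>\eta/V$, part
(i) holds for $p_V$ up to a factor $1+O(\eta)$, down to zero doping.
Since $p$ is monotonic in $\mu$ and $c$, part (ii) holds for $p_V$ in any
limit with $V^{-3/2}\ll\kappa/\Lambda$.

Convexity in $\mu$ allows the limits to be differentiated. For $c>0$ we
recover $\nu\sim\sqrt\mu/\pi$. On resonance, $c=0$, we find instead
\begin{equation}
\nu\sim\left[\frac{\mu\ln(1/\mu)}{2\sqrt3\,\pi}\right]^{1/2}.
\label{log}
\end{equation}

For $c<0$ take $\tilde c=-1$. The maximizer of $\Phi$ jumps from $0$ to
$1/(2A)$ at $\tilde\mu=-1/(4A)$. As $c\uparrow0$, the CDW plateau
therefore ends at $\mu_*$, and the density reaches $\nu_*$ within an
interval $o(|\mu_*|)$, where
\begin{equation}
\mu_*\sim-\frac{\sqrt3}{4\pi}c^2\ln\frac1{|c|},\qquad
\nu_*\sim\frac{\sqrt3}{2\pi}|c|\ln\frac1{|c|}.
\label{step}
\end{equation}
An isolated pair is bound by only about $c^2/4$ per soliton. The liquid
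is more strongly bound by a diverging logarithm. Just below $U_c$, the
CDW therefore does not give way to a dilute gas of bound pairs, which is
the usual picture of the supersolid~\cite{bhs,mishra}.

The resonance also removes the beats at finite density.

\medskip\noindent
{\it Corollary.} In case (ii), let $\Phi$ have a positive maximum at
$x_0$. In translation averaged ground states of $h-\mu M$, with
$N\to\infty$ first, $\Gamma(j)\to e^{-2x_0s}$ as $\kappa j\to s$.

\medskip\noindent
{\it Proof.} Compare Eq.~(\ref{summed}) with the trial energy. As
$\kappa\to0$, followed by $k\to\infty$ and $A'\to A$, the length-weighted
distribution of $x$ concentrates at $x_0$. At fixed $k$ the comparison
also gives $\langle K\rangle=O(N\kappa^3/\Lambda)$. On windows with $x$
near $x_0$, the mean of $\ell^2{\cal K}$ is thus $O(1/\Lambda)$. By the
Poincar\'e inequality, their $k$ solitons become independent and
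uniformly distributed.

A uniform point of the ring is a uniform point of a length-weighted
window. The next $j$ sites stay in such a window with probability
$1-O(1/k)$. Their mean parity is asymptotically $(1-2xs/k)^k$, which
tends to $e^{-2x_0s}$. $\square$

\medskip
Finally, we place the system in a shallow trap at boson chemical
potential $\mu_b$. Let $\omega(\mu_b)$ be the grand canonical ground state
energy per site of the uniform chain. Cut the trapped chain into blocks
of about $V_T^{-1/4}$ sites. Each cut costs a bounded energy because of
the occupation cutoff. The region $V_Tx_i^2>\mu_b+2$ is best left empty.
As $V_T\to0$, the ground state energy times $V_T^{1/2}$ therefore tends
to $\int\omega(\mu_b-\xi^2)\,d\xi$.

The same holds when a small multiple of a test function of
$\xi=V_T^{1/2}x_i$ is added to the potential. Differentiating in that
multiple, as concavity permits, shows that the coarse-grained density
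tends to $\rho(\mu_b-\xi^2)$.

Minimizing over $M$ at fixed $N$ is the same as working at pressure
$\varepsilon+\mu$. Since $\mu_b$ is the enthalpy per boson,
$\mu_b={\rm const}+2\mu-p_V(\mu)$. Hence $\mu$ grows linearly with the
distance $d$ from the inner edge of the CDW shell towards the trap
center. In the limits above, the excess density
$\rho-\frac12\simeq\nu/4$ grows as $\sqrt d$ for $U>U_c$, and as
$\sqrt{d\ln(1/d)}$ on resonance, with $d$ measured in units of the cloud
size. Just below $U_c$ it has a step of height
\begin{equation}
\Delta\rho\sim\frac{\sqrt3}{8\pi}\,\frac{U_c-U}{t}\,
\ln\frac{t}{U_c-U}.
\end{equation}

In conclusion, the survival of solitons under multiple occupancy,
observed numerically in Ref.~\cite{hbs}, is governed above half filling
and at strong coupling by one resonance. Equation~(\ref{uc}) locates it
for clusters of every size. Tuning the contact interaction through it
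takes the solitons from a fermionized gas, through a weakly interacting
Bose gas without beats, to a self-bound liquid. The three regimes have
different density profiles in a trap.

The proofs have several limits. They require a finite occupation cutoff,
although none of the leading coefficients depends on it. They do not
certify moderate couplings such as $V=4t$, and they leave unresolved a
window of width $O(t^{5/2}V^{-3/2})$ around $U_c$. The results for
$\Gamma$ are proved for $h$ only. The density step is shown to be sharp
in the scaling limit, and an exact discontinuity at fixed $U<U_c$
remains to be proved.

\begin{thebibliography}{99}
\bibitem{ssh} W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev.
Lett. {\bf 42}, 1698 (1979).
\bibitem{hubbard} J. Hubbard, Phys. Rev. B {\bf 17}, 494 (1978).
\bibitem{pt} V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett.
{\bf 42}, 65 (1979); H. J. Schulz, Phys. Rev. B {\bf 22}, 5274 (1980).
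\bibitem{su} L. Su {\it et al.}, Nature {\bf 622}, 724 (2023).
\bibitem{hbs} F. H\'ebert, G. G. Batrouni, and R. T. Scalettar, Phys.
Rev. A {\bf 71}, 063609 (2005); cond-mat/0412037.
\bibitem{bhs} G. G. Batrouni, F. H\'ebert, and R. T. Scalettar, Phys.
Rev. Lett. {\bf 97}, 087209 (2006).
\bibitem{mishra} T. Mishra, R. V. Pai, S. Ramanan, M. S. Luthra, and
B. P. Das, arXiv:0907.1258.
\bibitem{ps} G. G. Batrouni, V. G. Rousseau, R. T. Scalettar, and
B. Gr\'emaud, arXiv:1405.5382; K. Kottmann {\it et al.},
arXiv:2106.05893.
\bibitem{burnell} F. J. Burnell, M. M. Parish, N. R. Cooper, and
S. L. Sondhi, arXiv:0901.4366.
\bibitem{wikberg} E. Wikberg, J. Larson, E. J. Bergholtz, and
A. Karlhede, arXiv:1109.3384.
\bibitem{gs} G. G\'omez-Santos, Phys. Rev. Lett. {\bf 70}, 3780 (1993).
\bibitem{qac} M. B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72},
045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and
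R. Sims, Commun. Math. Phys. {\bf 309}, 835 (2012).
\bibitem{stab} S. Bravyi and M. B. Hastings, Commun. Math. Phys.
{\bf 307}, 609 (2011); S. Michalakis and J. P. Zwolak, {\it ibid.}
{\bf 322}, 277 (2013).
\bibitem{nsy} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys.
{\bf 60}, 061101 (2019); arXiv:1810.02428.
\bibitem{past} V. Pastukhov, arXiv:1807.07106.
\bibitem{liquid} G. Guijarro {\it et al.}, arXiv:1803.08603; I. Morera,
B. Juli\'a-D\'iaz, and M. Valiente, arXiv:2103.16499.
\bibitem{ly} F. J. Dyson, Phys. Rev. {\bf 106}, 20 (1957); E. H. Lieb
and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\bibitem{gir} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\end{thebibliography}

\end{document}
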